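\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\kM}{$\kappa$-Minkowski}
\newcommand{\kP}{$\kappa$-Poincar\'e}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xs}{\slashed{X}}
\newcommand{\vz}{\vec z}
\newcommand{\vb}{\vec\beta}
\newcommand{\gz}{\vec\gamma\cdot\vec z}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}

\begin{document}

\begin{center}
{\large\bf Dirac equations for Doubly Special Relativity\\
and the choice of differential calculus in \kM\ spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}{\bf ABSTRACT}\end{center}
We determine which finite-dimensional, translation-covariant differential calculi on \kM\ spacetime allow a first-order formulation of the Dirac equation of doubly special relativity. The answer depends on the number $n$ of common complex zeros of the derivatives. Every equation containing the physical mass shell has at least $n$ mass shells, and a ghost-free Dirac equation, with auxiliary components allowed, exists if and only if $n=1$. Without auxiliary components, exactly three calculi of dimension at most four carry a massive Dirac equation. The equation is unique in each of them and is ghost-free in two. One of these two is the calculus for which Agostini, Amelino-Camelia and Arzano reported an obstruction, which therefore does not hold. The five-dimensional calculus is singled out by a stronger requirement: a calculus carries a ghost-free Dirac operator that commutes with the Lorentz generators and with parity if and only if it contains the five-dimensional one. We list all these operators. In the massless case they obey Ginsparg--Wilson relations, while every chirally symmetric operator that commutes with the Lorentz generators has a doubler.

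\section{Introduction}

The fate of Lorentz symmetry at the Planck scale is one of the few questions about quantum gravity that can be studied without a complete theory. Doubly special relativity (DSR) \cite{dsr} keeps the equivalence of inertial observers but lets the transformations between them depend on an invariant length $\lambda$. Its best-studied spacetime realization is \kM\ spacetime \cite{mr}. A field equation on this spacetime needs derivatives, and there are infinitely many inequivalent differential calculi to take them from. One would like physics to make the choice.

Agostini, Amelino-Camelia and Arzano \cite{aaa} proposed that spin $1/2$ does make it. They derived a DSR Dirac equation in energy-momentum space and compared two calculi. For the five-dimensional calculus of Sitarz \cite{sitarz} they found a one-parameter family of Dirac operators, all reducing to the DSR equation on shell. For the four-dimensional calculus of Majid and Oeckl \cite{mo,oeckl} they concluded that no Dirac equation with constant matrices exists. Since then the rotation-invariant four-dimensional calculi have been listed \cite{juric}, and many particular Dirac operators have been studied (see Section~6). To our knowledge it has not been determined which calculi carry the DSR Dirac equation.

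We answer this question for every translation-covariant calculus of finite dimension. We also take into account all the solutions of a wave equation, including any that lie off the physical mass shell. These ghost branches turn out to be what distinguishes one calculus from another, much as doublers distinguish lattice derivatives.

Section~2 shows that the DSR Dirac equation is in fact of first order in the four-dimensional calculus, and that it is covariant. Section~3 gives a necessary and sufficient condition for an arbitrary calculus to carry it (Result~1). Section~4 classifies, with no symmetry assumption, the calculi of dimension at most four that carry a Dirac equation without auxiliary components (Result~2). Section~5 classifies the Dirac operators that commute with the Lorentz generators, and proves a fermion-doubling theorem for them (Result~3). Earlier work is compared with ours in Section~6, and Section~7 summarizes.

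\section{DSR Dirac spinors and the four-dimensional calculus}

\subsection{Energy-momentum space}

The coordinates obey $[x_0,x_j]=i\lambda x_j$ and $[x_j,x_k]=0$. We label the plane wave $e^{-i\vec k\cdot\vec x}e^{ik_0x_0}$ by
\begin{equation}
y=e^{-\lambda k_0},\qquad \vz=\lambda\vec k .
\end{equation}
Plane waves form a group $G$ with product $(y,\vz)(y',\vz\,')=(yy',\vz+y\vz\,')$. Translation-invariant operators are identified with their symbols, which are functions on $G$.

For a rest energy $m\ge0$ put $\mu=\lambda m$, $c=\cosh\mu$ and $s=\sinh\mu$. The DSR dispersion relation is $Q=0$, where
\begin{equation}
Q=y^2-2cy+1-\vz^{\,2}.
\end{equation}
We call its real positive-energy sheet $\Sigma_+$. We also use the de Sitter coordinates
\begin{equation}
X_0=\frac{1-y^2+\vz^{\,2}}{2y},\qquad X_j=\frac{z_j}{y},\qquad X_4=\frac{1+y^2-\vz^{\,2}}{2y},
\end{equation}
and write $\Xs=\gamma^0X_0-\vec\gamma\cdot\vec X$. They satisfy
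\begin{equation}
X_0+X_4=y^{-1},\qquad \Xs^2=X_4^2-1,\qquad Q=2y(X_4-c).
\end{equation}
The derivatives of the five-dimensional calculus are proportional to $X_0$, $X_j$ and $X_4-1$.

Up to the sign convention for spatial components, the DSR Dirac equation of Ref.~\cite{aaa} is $L_0u=0$, with
\begin{equation}\label{L0}
L_0=\gamma^0(y^{-1}-c)-y^{-1}\gz-s=\Xs-s+\gamma^0(X_4-c).
\end{equation}
As $\lambda\to0$, $L_0/\lambda$ tends to the ordinary Dirac operator. The Clifford relations give
\begin{equation}\label{sq}
(L_0+2s)L_0=y^{-2}Q,\qquad \det L_0=y^{-4}Q^2 .
\end{equation}

\subsection{A Dirac equation in the four-dimensional calculus}

The four-dimensional derivatives used in Section~5 of Ref.~\cite{aaa} are $d_0=i(1-y)/\lambda$ and $d_j=iz_j/\lambda$. The operator
\begin{equation}\label{yL0}
yL_0=\gamma^0(1-cy)-\gz-sy
\end{equation}
is of first order in them, and it has the same kernel as $L_0$ at every momentum.

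It can also be brought to the precise form $id_0+id_j\rho^j+M'\sigma$ that was excluded in Ref.~\cite{aaa}. With the constant matrix $B=e^{\mu\gamma^0/2}$ we have
\begin{equation}
\gamma^0B^{-1}(yL_0)B^{-1}=(1-y)-\gamma^0\gz+(c-1)-s\gamma^0 .
\end{equation}
This is $-\lambda$ times that form, with the constant hermitian matrices
\begin{equation}
\rho^j=-\gamma^0\gamma^j,\qquad \lambda M'\sigma=s\gamma^0-(c-1).
\end{equation}
The argument of Ref.~\cite{aaa} multiplies the wave operator by a prescribed conjugate and treats the product as a matrix that must vanish on shell. This forces $\{\rho^j,\sigma\}=0$ and so excludes the multiple of the identity in $\sigma$. But the product need only annihilate the two-dimensional space of solutions, so the condition is not necessary.

\subsection{Invariance and covariance}

We use the \kP\ generators $J$ of Ref.~\cite{aaa}. The Lorentz generators are sums of an orbital part, which transforms $(X_0,\vec X)$ as a four-vector and fixes $X_4$, and the usual constant spin matrices.

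We call an operator $L$ \emph{invariant} if $[J,L]=0$. We call it \emph{covariant} if $LJ=J'L$, where $J'$ is obtained by conjugating $J$ with an invertible matrix function of the momenta. The $J'$ then obey the same algebra and contain the same translation generators. Covariance is enough for the algebra to act on the solutions of $L\Psi=0$.

The matrix
\begin{equation}
U=X_4+\Xs,\qquad U^{-1}=X_4-\Xs,
\end{equation}
is invariant. Let $\Pi_\pm=(1\pm\gamma^0)/2$. By (\ref{L0}) and (\ref{sq}),
\[
U-e^\mu-L_0=2\Pi_-(X_4-c)=y\,\Pi_-(L_0+2s)L_0 ,
\]
and therefore
\begin{equation}\label{W}
U-e^\mu=WL_0,\qquad W=\Pi_++e^\mu y\,\Pi_--\Pi_-\gz .
\end{equation}
The matrix $W$ is block triangular, with determinant $e^{2\mu}y^2$, so it is invertible at every momentum. Hence $L_0J=(W^{-1}JW)L_0$. Thus $L_0$, and every multiple $y^aL_0$, is covariant both on and off shell, although the four-dimensional calculus is not itself Lorentz covariant.

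\section{DSR Dirac equation for an arbitrary differential calculus}

\subsection{Calculi and wave operators}

Consider a translation-covariant (equivalently, bicovariant) first-order calculus of finite dimension $d$. In a basis of invariant one-forms,
\[
dF=\theta^aD_aF,\qquad F\theta^a=\theta^bf_b{}^aF ,
\]
where the symbols $D_a$ are linearly independent and vanish at zero momentum. On plane waves the Leibniz rule reads
\begin{equation}\label{leib}
D_b(gg')=D_b(g)+f_b{}^a(g)D_a(g').
\end{equation}
So $V=\spn\{1,D_1,\dots,D_d\}$ is invariant under left translations of $G$. Conversely, a finite-dimensional left-invariant space containing $1$ defines a calculus through (\ref{leib}). This is Woronowicz's correspondence \cite{woro}, and from now on \emph{a calculus is such a space $V$}. The main examples are
\begin{equation}\label{examples}
\begin{aligned}
V_+&=\spn\{1,y,z_j\},& V_-&=y^{-1}V_+,\\
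V_{\rm q}&=\spn\{1,z_j,\vz^{\,2}-y^2\},\qquad& V_{\rm S}&=\spn\{1,X_0,X_j,X_4\}.
\end{aligned}
\end{equation}
The last is the five-dimensional calculus.

Writing the forms to the right of the derivatives composes the symbols with the antipode $(y,\vz)\mapsto(1/y,-\vz/y)$. This preserves the surface $Q=0$ and exchanges $V_+$ with $V_-$. The four-dimensional calculus of Ref.~\cite{aaa} has right derivatives in $V_+$ and left derivatives in $V_-$. It therefore carries $yL_0$ in one convention and $L_0$ in the other.

Left translations are generated by
\[
\partial_j=\partial/\partial z_j,\qquad {\cal E}=y\,\partial_y+z_j\partial_j,\qquad [{\cal E},\partial_j]=-\partial_j .
\]
Since $\partial_j$ lowers the eigenvalues of $\cal E$, it is nilpotent on $V$. The Jordan form of $\cal E$ then shows that every element of $V$ is a finite combination of terms $y^a\ell^kz^\alpha$, where $a\in\C$, $\ell=\log y$ and $\alpha$ is a multi-index. We write $\C[V]$ for the algebra generated by $V$ and $\C(V)$ for its field of fractions.

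A \emph{wave operator over $V$} is a square matrix $L$ with entries in $V$ and $\det L\not\equiv0$. This is the most general first-order operator with constant, possibly mass-dependent, coefficients. We distinguish three properties.
\begin{itemize}
\item[i)] $L$ \emph{contains the mass shell} if $\det L=0$ on $\Sigma_+$.
\item[ii)] $L$ is \emph{ghost-free} if $\det L=Cy^aQ^r$ for a constant $C$ and some $r\geq1$. It then has no plane-wave solutions, real or complex, off $Q=0$.
\item[iii)] $L$ is a \emph{Dirac system} if $E_1LE_2=y^aL_0\oplus\mathbf 1$, where $E_1,E_2$ are invertible matrices over $\C[V]$ of determinant one.
\end{itemize}
A Dirac system is the DSR Dirac equation together with auxiliary components that do not propagate. It is ghost-free, and it inherits the covariance of $L_0$ by conjugation with $E_1$ and $E_2$.

\subsection{Zeros of the derivatives}

Let $\Lambda\subset\C$ be the group generated by $1$ and by the exponents $a$ occurring in $V$. Let $R$ be the ring spanned by the $y^a\ell^kz^\alpha$ with $a\in\Lambda$. Since $\Lambda$ is free abelian of finite rank, $R$ has unique factorization and its units are the nonzero multiples of the $y^a$.

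$R$ is the coordinate ring of the connected solvable algebraic group
\[
\hG=\mathrm{Hom}(\Lambda,\C^*)\times\C\times\C^3,\qquad
(\chi,\ell,\vz)(\chi',\ell',\vz\,')=(\chi\chi',\ell+\ell',\vz+\chi(1)\vz\,'),
\]
on which $y^a$ takes the value $\chi(a)$. The group $G$ is Zariski dense in $\hG$, so $V$ is invariant under left translations of $\hG$.

By (\ref{leib}), the map $\varphi=(D_1,\dots,D_d):\hG\to\C^d$ is the orbit map of the origin under an affine action. The stabilizer $\hH$ of the origin is the set of common zeros of the $D_a$, and every element of $V$ is invariant under right translations by $\hH$. We shall use two standard facts about orbits in characteristic zero \cite[\S6]{borel}. The map $\varphi$ is smooth onto its image and identifies it with $\hG/\hH$. The field $\C(V)$ consists of all the right $\hH$-invariant rational functions on $\hG$.

Let $H$ be the image of $\hH$ under the homomorphism $\pi(\chi,\ell,\vz)=(\chi(1),\vz)$, and define
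\begin{equation}
n(V)=|H|\in\{1,2,\dots,\infty\}.
\end{equation}
Thus $n(V)$ counts the complex values of $(y,\vz)$ at which all the derivatives can vanish, when $\ell$ and the powers $y^a$ are subject only to the relations $y^ay^b=y^{a+b}$.

For $h=(\omega,\vb)\in H$ define the translated shell by
\begin{equation}
Q_h(g)=Q(gh)=\omega^2y^2-2c\,\omega y+1-(\vz+y\vb)^2 .
\end{equation}
The element $Q$ is irreducible in $R$, because $y^2-2cy+1-z_2^2-z_3^2$ is not a square. Its translates $Q_h$ are therefore irreducible too. No two of them differ by a unit: the coefficient of $z_1^2$ forces the unit to be $1$, and the coefficients of $y$ and $yz_j$ then determine $h$.

\emph{Any $f\in R$ that vanishes on $\Sigma_+$ is divisible by $Q$.} To see this, divide by $Q$ as a polynomial in $z_1$. The remainder $r_0+r_1z_1$ vanishes on $\Sigma_+$. Both signs of $z_1$ occur there for an open set of $(y,z_2,z_3)$, so $r_0=r_1=0$.

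Now let $L$ contain the mass shell. Then $Q$ divides $\det L$. But $\det L$ is right $\hH$-invariant, so every $Q_h$ divides it. As $\det L\neq0$, the group $H$ is finite and
\begin{equation}\label{divides}
\prod_{h\in H}Q_h\quad\text{divides}\quad\det L .
\end{equation}

\subsection{Constructing the Dirac equation}

Two observations show that (\ref{divides}) is the only obstruction.

First, \emph{if $f_1,\dots,f_r\in R$ are right $\hH$-invariant, there is a power $y^a$ such that all the $y^af_i$ lie in $\C[V]$.} The left translates of the $f_i$ span a finite-dimensional subspace $T$ of $\C(V)$. The space
\[
I=\{p\in\C[V]:\ pT\subset\C[V]\}
\]
is left invariant, and it is nonzero because it contains a common denominator. Each of its elements generates a finite-dimensional representation of $\hG$. By the Lie--Kolchin theorem, $I$ contains a joint eigenvector of the left translations. Such an eigenvector is proportional to a character of $\hG$, that is, to some $y^a$.

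Second, \emph{any square matrix $M$ over $\C[V]$ can be reduced to first order}. This is Higman's linearization \cite{higman}. Suppose that the $(i,j)$ entry contains a monomial $pp'$ in the $D_a$, with $p$ and $p'$ of lower degree. Write $M=M'+pp'\,e_ie_j^T$ and replace $M$ by
\[
\begin{pmatrix}M'&p\,e_i\\-p'e_j^T&1\end{pmatrix}.
\]
Elementary row and column operations turn this matrix into $M\oplus1$. Physically, we have introduced the auxiliary component $p'\Psi_j$. After finitely many steps all entries lie in $V$.

If $n(V)$ is finite, $\prod_hQ_h$ is right $\hH$-invariant, and we can apply both observations to it. If $n(V)=1$, the functions $y$ and $z_j$ are themselves right $\hH$-invariant, and we can apply both observations to the entries of $L_0$. Together with (\ref{divides}) this proves our first result.

\medskip\noindent{\bf Result 1.} {\it Let $V$ be any calculus and $m\ge0$.

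(a) A wave operator over $V$ containing the mass shell exists if and only if $n(V)$ is finite. Every such operator is singular on the $n(V)$ distinct shells $Q_h=0$, and there is one that is singular nowhere else.

(b) The following are equivalent: $n(V)=1$; $V$ carries a ghost-free wave operator; $V$ carries a Dirac system.}

\subsection{Rotation-invariant calculi}

Suppose that $V$ is rotation invariant and depends on $\vz$. Then $n(V)$ can be read off from the exponents of $y$.

If $h=(\chi,\ell,\vb)\in\hH$, then so is its image $h'$ under any rotation $O$, and so is $h'h^{-1}=(1,0,O\vb-\vb)$. The elements of $\hH$ of the form $(1,0,\vec v)$ make up a rotation-invariant subspace of $\C^3$. It cannot be all of $\C^3$, since $V$ depends on $\vz$. So it is zero, and $\vb=0$.

Let $\Lambda_V$ be the group generated by the exponents occurring in $V$, without adjoining $1$. For each exponent, look at the highest power of $\ell$ that accompanies it. Invariance under $(\chi,\ell,0)$ then requires $\chi=1$ on $\Lambda_V$. Conversely, any such $\chi$ gives an element $(\chi,0,0)$ of $\hH$. Characters of subgroups of $\Lambda$ extend to $\Lambda$, so
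\begin{equation}
n(V)=\text{the least positive integer in }\Lambda_V ,
\end{equation}
with $n(V)=\infty$ if there is none. For finite $n$ the shells are $Q(\omega y,\vz)=0$ with $\omega^n=1$. When $n$ is even they include $X_4=-c$, which contains real momenta.

Thus $n=1$ for $V_\pm$ and $V_{\rm S}$, while $n=2$ for $V_{\rm q}$. For $\spn\{1,y^b,z_j\}$ with $b\ne0$, $n$ is the absolute value of the numerator of $b$ if $b$ is rational, and $n=\infty$ otherwise. The calculus $\spn\{1,k_0,k_j\}$ has $n=\infty$, so it carries no equation at all for the DSR shell.

\section{Uniqueness of the Dirac equation in dimension four}

We now exclude auxiliary components. As for the ordinary Dirac equation, we ask that half of the components be free on shell. Throughout this section $m>0$, $V$ has dimension $d\le4$, and $L$ is an $N\times N$ wave operator over $V$ with
\begin{equation}\label{half}
\dim\ker L\ge N/2\quad\text{on }\Sigma_+ .
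\end{equation}
We assume neither rotational symmetry, nor hermiticity, nor the absence of ghosts.

\subsection{The mass shell must be a quadric}

By Result~1, $n=n(V)$ is finite. Hence $\hG/\hH$ maps onto the four-dimensional variety $\pi(\hG)/H$. It follows that $d=4$, that $\varphi(\hG)$ is open in $\C^4$, and that the $D_a$ are algebraically independent.

Moreover $\hH$ has the same dimension as $\ker\pi$, and its identity component lies in $\ker\pi$. The two groups therefore have the same identity component. Invariance under this component means that $V$ contains no logarithms and only rational exponents.

Assign to $y^az^\alpha$ the \emph{weight} $a+|\alpha|$, which is its eigenvalue under $\cal E$. Both $V$ and the $15$-dimensional space $V\!\cdot\!V$ spanned by products of two elements are graded by weight and are stable under the $\partial_j$.

The hypersurface $\Sigma=\{Q=0\}$ of $\hG$ is irreducible, and $\Sigma\hH$ is the union of the $n$ hypersurfaces $Q_h=0$. So $\varphi(\Sigma)$ is an irreducible closed hypersurface of $\varphi(\hG)$, cut out by an irreducible polynomial $q$. Since $\varphi$ is smooth, $q(D)$ has no repeated factors in $R$. After rescaling $q$,
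\begin{equation}\label{F}
F:=q(D)=y^a\prod_{h\in H}Q_h .
\end{equation}

Put $r=\lceil N/2\rceil$. By (\ref{half}) the minors of $L$ of size $N-r+1$ vanish on $\Sigma_+$, hence on $\Sigma$. As polynomials in the $D_a$ they are thus divisible by $q$. The Smith normal form over the local ring at $q$ then shows that $q^r$ divides $\det L$. Since $\det L$ has degree at most $N$, we obtain
\begin{equation}\label{FVV}
\deg q\le2,\qquad F\in V\!\cdot\!V .
\end{equation}

\subsection{Calculi with more than one zero}

In this subsection ``degree'' and ``leading part'' refer to the variables $z_j$ only. The leading part of $F$ is $y^a(-\vz^{\,2})^n$. For a homogeneous harmonic polynomial $p$ of degree $l$, and $l\le j\le n$, we have
\[
p(\partial)\,(\nabla^2)^{n-j}(\vz^{\,2})^n=\text{const}\cdot p(\vz)\,(\vz^{\,2})^{j-l},
\]
with a nonzero constant. This follows from the two identities
\[
\nabla^2(\vz^{\,2})^j=2j(2j+1)(\vz^{\,2})^{j-1},\qquad
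p(\partial)(\vz^{\,2})^j=\frac{2^lj!}{(j-l)!}\,p(\vz)(\vz^{\,2})^{j-l}.
\]
So the derivatives of $F$ provide $\sum_{j=0}^n(j+1)^2$ independent elements of $V\!\cdot\!V$. This number is $14$ for $n=2$ and at least $30$ for $n\geq3$. Therefore $n\le2$.

Let $n=2$. One of the $14$ elements has degree $4$, and the other $13$ have lower degree. There is room in $V\!\cdot\!V$ for only one more element, and this has two consequences.
\begin{itemize}
\item $V$ has no element $v$ of degree $\delta\ge3$. Otherwise $v^2$ and a suitable $v\,\partial_jv$ would be two further elements, of degrees $2\delta$ and $2\delta-1$.
\item All elements of $V$ of degree $2$ have proportional leading parts. Two independent leading parts would give three independent products of degree $4$, for a total of $16$.
\end{itemize}
Since $F$ has degree $4$, elements of degree $2$ exist, and their leading part is proportional to $y^{a/2}\vz^{\,2}$. Taking a component of definite weight, we find in $V$ an element $y^{a/2}v$ with
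\[
v=\vec\zeta^{\,2}-\eta y^2,\qquad \vec\zeta=\vz+y\vb ,
\]
for constants $\vb$ and $\eta$. This element and its derivatives span five dimensions, hence all of $V$. The condition $1\in V$ gives $a=0$, and algebraic independence gives $\eta\neq0$.

The nontrivial element of $H$ is $(-1,2\vb)$. It fixes $\vec\zeta$ and reverses the sign of $y$. Equation (\ref{F}) becomes
\[
F=\left[1-\vec\zeta^{\,2}+(1-\vb^{\,2})y^2\right]^2-4y^2(\vb\cdot\vec\zeta-c)^2,\qquad y^2=\frac{\vec\zeta^{\,2}-v}{\eta}.
\]
By (\ref{FVV}) this must be at most quadratic in the independent variables $\vec\zeta$ and $v$. Its cubic part at $v=0$ is $(8c/\eta)\,\vec\zeta^{\,2}\,\vb\cdot\vec\zeta$, so $\vb=0$. Its quartic part is then $(\eta^{-1}-1)^2(\vec\zeta^{\,2})^2$, so $\eta=1$. Hence $V=V_{\rm q}$.

\subsection{Calculi with a single zero}

Let $n=1$, so that $F=y^aQ$. Separating weights and differentiating,
\begin{equation}\label{comp}
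y^a,\quad y^{a+1},\quad y^az_j,\quad y^a(y^2-\vz^{\,2})\ \in\ V\!\cdot\!V .
\end{equation}
The elements of $V$ of lowest weight are annihilated by the $\partial_j$, so they are multiples of one power of $y$. Divide $V$ by this power. The new space is again a calculus with algebraically independent derivatives, and it satisfies (\ref{comp}) with a shifted $a$. We shall show that it is $V_+$. The original space, which contains $1$, is then $V_+$ or $V_-$.

We may thus assume that all weights are non-negative. Write $V_w$ for the subspace of weight $w$, so that $V_0=\C$.

The algebra $\C[V]$ is a polynomial ring in the $D_a$. If one of its elements is a power of $y$, its irreducible factors are units of $R$, hence multiples of positive rational powers of $y$. Any two such powers have a common power, so by unique factorization only one irreducible $p=y^b$ can occur. Therefore
\[
y^a=p^i,\qquad y^{a+1}=p^j,\qquad 0\le i<j,\qquad j\deg p\le2,
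\]
where $\deg$ is now the degree in the $D_a$.

Every homogeneous element of $V$ can be differentiated down to a nonzero multiple of a power of $y$. So the weights of $V$ lie in $\Z_{\ge0}$ if $\deg p=2$, and in $\Z_{\ge0}\cup(b+\Z_{\ge0})$ if $\deg p=1$. There are four cases.

\medskip\noindent i) $\deg p=2$. Then $p=y$. The weights are integers, so the weight-one part of $V\!\cdot\!V$ is $V_1$. Hence $y\in V$, contradicting $\deg p=2$.

\medskip\noindent ii) $\deg p=1$, $b=1/2$, $a=0$. Here $V_{1/2}=\C y^{1/2}$, and the weight-one part of $V\!\cdot\!V$ is $V_1+\C y$. By (\ref{comp}), $V$ is spanned by $1$, $y^{1/2}$ and three elements $z_j+\beta_jy$. Then $y^2-\vz^{\,2}$ is a quadratic form in these three elements. This is impossible, because it has rank four.

\medskip\noindent iii) $\deg p=1$, $b=1$, $a=1$. The space $V_1$ is spanned by $y$ and by $t$ independent linear forms in $\vz$. Let $Z\subset\C^3$ be their common kernel, of dimension $3-t$.

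The $yz_j$ lie in $V_1\!\cdot\!V_1+V_2$ and span $3-t$ dimensions modulo $V_1\!\cdot\!V_1$. Since $\dim V=5$, we must have
\[
V=V_0\oplus V_1\oplus V_2,\qquad \dim V_2=3-t,\qquad V_2\subset V_1\!\cdot\!V_1+\spn\{yz_j\}.
\]
Consequently $y(y^2-\vz^{\,2})$ lies in $V_1\!\cdot\!V_2$, and it is at most linear under shifts of $\vz$ along $Z$. So $\vz^{\,2}$ vanishes on $Z$, and $\dim Z\le1$.

If $\dim Z=0$, then $V_2=0$, which is impossible. If $\dim Z=1$, then $y(y^2-\vz^{\,2})$ is a linear form times the generator of $V_2$. That generator must be $y^2-\vz^{\,2}$. Its derivatives give $t=3$, a contradiction.

\medskip\noindent iv) $\deg p=1$, $b=1$, $a=0$. The weight-one part of $V\!\cdot\!V$ is $V_1$, which therefore contains $y$ and the $z_j$. Hence $V=V_+$.

\subsection{Determining the matrices}

Each of the three surviving calculi has a solution:
\begin{equation}\label{three}
V_+:\ \ yL_0,\qquad\quad V_-:\ \ L_0,\qquad\quad V_{\rm q}:\ \ y\,(c\Xs-sX_4).
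\end{equation}
The third operator has the same kernel as $L_0$ on the physical shell, but its determinant is $y^4(X_4^2-c^2)^2$.

Regard $q$ as a quadratic form in a basis of the five-dimensional space $V$. Up to a constant it is
\[
(1-cy)^2-(sy)^2-\vz^{\,2}
\]
for $V_+$, the same expression divided by $y^2$ for $V_-$, and
\[
(cyX_0)^2-(syX_4)^2-c^2\vz^{\,2}
\]
for $V_{\rm q}$. Since $s\ne0$, it has rank five in each case.

Choose a basis $\xi_0,\dots,\xi_4$ of $V$ with $q=\xi_0^2-\xi'^2$, where $\xi'=(\xi_1,\dots,\xi_4)$. Write $L=\sum_aA_a\xi_a$ and treat the $\xi_a$ as independent variables. By Section~4.1, $N$ is even, $\det L$ is a nonzero multiple of $q^{N/2}$, and $\dim\ker L\ge N/2$ on the cone $q=0$.

In particular $A_0$ is invertible, and $A_0^{-1}L=\xi_0+K(\xi')$ with $K$ linear. For $\xi'^2\ne0$ the matrix $K(\xi')$ has the eigenvalues $\pm\sqrt{\xi'^2}$, each with an eigenspace of dimension at least $N/2$. Hence $K(\xi')^2=\xi'^2$. The four coefficients of $K$ thus represent the complex Clifford algebra on four generators, whose only irreducible representation has dimension four. This completes the classification.

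\medskip\noindent{\bf Result 2.} {\it Let $m>0$. A calculus of dimension at most four carries a wave operator satisfying (\ref{half}) if and only if it is $V_+$, $V_-$ or $V_{\rm q}$. In each case $N$ is a multiple of four. Up to multiplication on the left and right by constant invertible matrices, the operator is a direct sum of $N/4$ copies of the one listed in (\ref{three}). It is ghost-free for $V_\pm$, and has the additional shell $X_4=-c$ for $V_{\rm q}$.}
\medskip

In particular, once a four-dimensional calculus carries a ghost-free Dirac operator of this kind, that operator is automatically equivalent to the covariant DSR one.

Calculi with $n=1$ outside this list may need arbitrarily many auxiliary components. For $\spn\{1,y^{1/r},z_j\}$, with $r$ a positive integer, $Q$ has degree $2r$ in the derivatives. Two polarizations require $Q^2$ to divide $\det L$, so $N\geq4r$. The bound is attained by adjoining $y^{k/r}\Psi$, for $0<k<r$, to the equation $yL_0\Psi=0$.

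\section{An obstruction for invariant Dirac operators}

We return to calculi of any finite dimension and to $m\geq0$. We now impose the invariance $[J,L]=0$ of Ref.~\cite{aaa} on a $4\times4$ wave operator.

\subsection{The most general invariant operator}

The $X_A$ identify $G$ with the half $X_0+X_4>0$ of de Sitter space. Left translations act linearly on them, and with the orbital Lorentz generators they give \cite{fkn}
\[
\mathfrak{so}(1,4)=\mathfrak g\oplus\mathfrak{so}(1,3).
\]
Here $\mathfrak g$ is the Lie algebra of $G$, and $\mathfrak{so}(1,3)$ is the stabilizer of zero momentum.

Let ${\cal H}_l$ be the space of homogeneous harmonic polynomials of degree $l$ in the five $X_A$. We use the classical fact that the ${\cal H}_l$ are the only finite-dimensional irreducible representations of $\mathfrak{so}(5,\C)$ with a nonzero $\mathfrak{so}(4,\C)$-invariant functional, and that this functional is unique up to scale \cite{gw}.

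Invariance of $L$ implies that the span $T$ of its entries is stable under the orbital Lorentz generators. By the Poincar\'e--Birkhoff--Witt theorem,
\[
{\cal M}:={\cal U}(\mathfrak{so}(1,4))\,T={\cal U}(\mathfrak g)\,T\subset V ,
\]
where $\cal U$ denotes the enveloping algebra. So $\cal M$ is finite-dimensional and completely reducible.

On an irreducible summand, evaluation at zero momentum is a Lorentz-invariant functional. It is nonzero, since otherwise the elements of the summand would have vanishing Taylor series. The summand is therefore isomorphic to some ${\cal H}_l$, and the isomorphism can be scaled to preserve evaluation. It then preserves Taylor series, so the summand \emph{is} ${\cal H}_l$. In particular, the entries of $L$ are polynomials in the $X_A$.

On de Sitter space such polynomials are combinations, with coefficients in $\C[X_4]$, of harmonic polynomials in $(X_0,\vec X)$. The latter have Lorentz type $(l/2,l/2)$. Among $4\times4$ matrices only $l=0$ and $l=1$ occur, each twice. Thus
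\begin{equation}\label{inv}
L=a(X_4)+b(X_4)\Xs+\gamma_5\left[a'(X_4)+b'(X_4)\Xs\right],
\end{equation}
with polynomials $a,b,a',b'$. Parity invariance, $L(y,-\vz)=\gamma^0L(y,\vz)\gamma^0$, amounts to $a'=b'=0$.

\subsection{Ghost-free operators and the five-dimensional calculus}

Let $L$ be parity invariant. Since $2X_4=U+U^{-1}$ and $2\Xs=U-U^{-1}$, we can write $L=f(U)$ for a Laurent polynomial $f$. Then
\[
\det L=\left[f(t)f(1/t)\right]^2,\qquad 2X_4=t+t^{-1}.
\]
Suppose that $\det L$ is a unit times $Q^2$, as for a single ghost-free Dirac particle. It depends only on $X_4$, so $f(t)f(1/t)$ is proportional to $t+t^{-1}-2c$. Hence $f$ has exactly one nonzero root, counted with multiplicity, and
\begin{equation}\label{cheb}
L=C\,U^j\,(U-e^{\pm\mu}),\qquad j\in\Z .
\end{equation}
By (\ref{W}), the upper sign gives exactly the DSR spinors. The two signs are exchanged by conjugation with $\gamma_5$.

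Any calculus carrying (\ref{cheb}) contains $V_{\rm S}$. To prove this, set $X_4=\cos\theta$. Then $U^j=\cos j\theta+\Xs\sin j\theta/\sin\theta$, so that
\[
b=C\,\frac{\sin(j+1)\theta-e^{\pm\mu}\sin j\theta}{\sin\theta}.
\]
The function $b(X_4)X_1$ belongs to $\cal M$, which is a sum of spaces ${\cal H}_l$. Its component in ${\cal H}_1$ is detected by integrating against $X_1$ over the real four-sphere on which $X_0$ is imaginary. That integral is proportional to $\int_0^\pi b\,\sin^5\theta\,d\theta$. For integer $p$,
\[
\int_0^\pi\sin p\theta\,\sin^4\theta\,d\theta=
\begin{cases}\dfrac{48}{p(p^2-4)(p^2-16)},&p\text{ odd},\\[3mm]0,&p\text{ even}.\end{cases}
\]
Exactly one of $j$ and $j+1$ is odd, so the integral is nonzero. Hence ${\cal H}_1\subset V$, that is, $V_{\rm S}\subset V$. Conversely, $V_{\rm S}$ carries (\ref{cheb}) for $j=0$ and $j=-1$.

For $m>0$ this also fixes the parameter $M_D$ that was left free in Section~4.2 of Ref.~\cite{aaa}. The operators found there are proportional to
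\[
L_\tau=\Xs-s-\tau(X_4-c),\qquad \tau=\frac{s-\lambda M_D}{c-1},
\]
and
\begin{equation}
\det L_\tau=(X_4-c)^2\left[(1-\tau^2)(X_4-c)+2(c-\tau s)\right]^2 .
\end{equation}
They agree on the physical shell. For $|\tau|<1$, however, they have a second shell at a different real value of $X_4$, and every real value of $X_4$ is attained at real momenta. The three choices of $M_D$ highlighted in Ref.~\cite{aaa} all have $0\le\tau<1$. The determinant is a unit times $Q^2$ only for $\tau=\pm1$, that is, for
\begin{equation}\label{MD}
M_D=\frac{1-e^{-\lambda m}}{\lambda}\qquad\text{or}\qquad M_D=\frac{e^{\lambda m}-1}{\lambda}.
\end{equation}

\subsection{Massless particles}

If an invariant operator anticommutes with $\gamma_5$, then $a=a'=0$ in (\ref{inv}). So $L=(b+\gamma_5b')\Xs$, and $(X_4^2-1)^2$ divides $\det L$. Besides the light cone $X_4=1$, the equation has solutions on the real cone $X_4=-1$, which is
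\begin{equation}\label{doubler}
\lambda|\vec k|=1+e^{-\lambda k_0}.
\end{equation}
The massless equation of Section~4.3 of Ref.~\cite{aaa} is an example.

The operators (\ref{cheb}) avoid this doubler by deforming chiral symmetry. For $m=0$ put $D=U^j(U-1)$. From $\gamma_5U\gamma_5=U^{-1}$ we get $D\gamma_5=-\gamma_5U^{-2j-1}D$, and therefore
\begin{equation}\label{GW}
\gamma_5D+D\gamma_5=-D\gamma_5R_jD,\qquad R_j=\frac{U^{j+1}-U^{-j}}{U-1}.
\end{equation}
The Laurent polynomial $R_j$ is symmetric under $U\to U^{-1}$, so it is a scalar polynomial in $X_4$. Equation (\ref{GW}) is thus a Ginsparg--Wilson relation \cite{ginsparg}, with $R_0=1$. We collect the conclusions of this section.

\medskip\noindent{\bf Result 3.} {\it Let $V$ be any calculus and $m\ge0$.

(a) $V$ carries a $4\times4$ invariant and parity-invariant wave operator whose determinant is a unit times $Q^2$ if and only if $V$ contains the five-dimensional calculus. Every such operator has the form (\ref{cheb}), and for $m=0$ it obeys (\ref{GW}) after normalization.

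(b) Every $4\times4$ invariant wave operator over $V$ that anticommutes with $\gamma_5$ has solutions on the doubler cone (\ref{doubler}).}
\medskip

Invariance cannot be weakened to covariance in (b). For $m=0$ the operator $yL_0=\gamma^0(1-y)-\gz$ anticommutes with $\gamma_5$, is ghost-free, and is covariant by (\ref{W}).

\section{Comparison with previous results}

The problem, the operator $L_0$ on shell and the family $L_\tau$ are due to Ref.~\cite{aaa} (see also Ref.~\cite{thesis}). Our results agree with the on-shell uniqueness established there for the five-dimensional calculus. They correct the four-dimensional obstruction, and the suggestion that $M_D$ has no physical effect.

Refs.~\cite{sitarz,gonera} showed that Lorentz covariance of the calculus itself requires a fifth one-form. Result~3(a) is a different statement. It concerns calculi with no assumed Lorentz symmetry, and recovers the five-dimensional one from the existence of a single wave operator.

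Refs.~\cite{oeckl,juric} classify calculi, and none of the examples (\ref{examples}) is new. In particular, $V_{\rm q}$ belongs to the family ${\cal C}_3$ of Ref.~\cite{juric}. That work uses an ansatz which is rotation invariant for timelike deformations, and studies the dispersion relations that the various calculi produce. We hold the DSR dispersion relation fixed, and Result~2 uses no ansatz.

The operator $\Xs$ goes back to Ref.~\cite{nst}. It was connected with the five-dimensional calculus in Ref.~\cite{bibikov} and with equivariant spectral triples in Ref.~\cite{dandrea}. The massless Euclidean counterpart of $yL_0$ appears in Matassa's twisted spectral triple \cite{matassa}, where it is also related to a bicovariant calculus. This is the closest precedent we know for Section~2.2.

More recent work studies particular deformed Dirac operators: their discrete symmetries, actions and charges \cite{hari,adach}, their momentum-space geometry \cite{fr}, and their coupling to magnetic fields \cite{hk}. The free operator of Ref.~\cite{hk} is of first order in $\spn\{1,y^{\pm1/2},y^{-1/2}z_j\}$. This is a five-dimensional calculus with $n=1$, in agreement with Results~1 and~2.

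The extra branch $X_4=-c$ is known for scalar fields from Ref.~\cite{fkn}. The idea of using the fifth momentum coordinate in a Dirac operator to select one shell is due to Kadyshevsky and collaborators \cite{kady}, whose operator contains $\gamma_5$. The operator $U-e^\mu$ is a parity-preserving counterpart of theirs.

Result~3(b) is modelled on the Nielsen--Ninomiya theorem \cite{nn}, with the finite dimension of the calculus in the role of locality. The form $U-1$ is that of Neuberger's overlap operator \cite{neuberger}. The last step of Section~4 is the standard correspondence between Clifford modules and linear matrix factorizations of quadrics \cite{beh}.

\section{Summary and outlook}

Spin $1/2$ does constrain the differential calculus on \kM\ spacetime, and the strength of the constraint depends on what is asked of the wave equation. A covariant, ghost-free Dirac system exists exactly when the derivatives have a single common zero. In dimension four, a ghost-free massive equation without auxiliary components exists exactly for $V_+$ and $V_-$, and it is the DSR Dirac equation. A ghost-free Dirac operator that commutes with the Lorentz generators and with parity exists exactly when the calculus contains the five-dimensional one. In that calculus the absence of ghosts reduces the free mass parameter to the two values (\ref{MD}).

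These results concern free one-particle wave equations. We have not classified the non-invariant four-component operators in calculi of dimension five or more, nor the ghost-free invariant operators that violate parity. We also make no claim that $L_0$ follows from an invariant action. The identity (\ref{W}) shows that the four- and five-dimensional formulations describe the same free particle. Since $W$ depends on the momenta, they may differ once interactions are introduced, and that is a natural place to look for a physical distinction between them.

\end{document}
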